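\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}
\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Knumc}{K^{\operatorname{num}}_c}
\newcommand{\ltensor}{\otimes^{\mathbf{L}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
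\newcommand{\rank}{\operatorname{rk}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{A short proof of Gale duality for the linearisation map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quiver moduli space $X$ attached to a three-dimensional noncommutative crepant resolution, a theorem of Craw expresses the Gale dual of the linearisation map through the supports of the images of the vertex simples. We give a short proof that works with the lattice $K(X)$ and its dual: we evaluate the tautological bundles on points and curves, and we take determinants of surfaces. The proof also shows that the proper surfaces in $X$ give a $\ZZ$-basis for the target of the Gale dual map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tautological bundles and vertex simples}
Let $A\cong \kk Q/I$ be a noncommutative crepant resolution (NCCR) of a Gorenstein threefold $\Spec R$. Van den Bergh~\cite{VdB04}, extending Bridgeland--King--Reid~\cite{BKR01}, showed that a fine moduli space $X=\mathcal{M}_\theta(A,v)$ of stable $A$-modules is a crepant resolution of $\Spec R$, and that there is an equivalence $\Psi\colon D^b(A)\to D^b(X)$. Each vertex $i\in Q_0$ then gives two objects on $X$, and each of the two families defines a map of abelian groups.

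The first object is the tautological bundle $T_i$, whose rank is $v_i$. Put $\Theta=\{\eta\in \ZZ^{Q_0}\mid \sum_i \eta_iv_i=0\}$, and let $N^1(X)$ be the group of line bundles modulo those of degree zero on all proper curves. For the GIT chamber $C$ containing $\theta$, the \emph{linearisation map} is
\[
L_C\colon \Theta\longrightarrow N^1(X),\qquad \eta\longmapsto \bigotimes_{i\in Q_0}\det(T_i)^{\otimes \eta_i}.
\]
Writing $\Lambda^*=\Hom(\Lambda,\ZZ)$, the \emph{Gale dual} of $L_C$ is the restriction map $\Theta^*\to \ker(L_C)^*$.

The second object is the image $\Psi(S_i)$ of the vertex simple module. It has proper support, so it has a class in the numerical Grothendieck group $\Knumc(X)$. Filtering this group by the dimension of the support gives $F_0\subseteq F_1\subseteq F_2=\Knumc(X)$, and our second map is the quotient map
\[
G_C\colon F_2/F_0\longrightarrow F_2/F_1.
\]

\subsection{The main result and a first example}
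Parts \one\ and \two\ below form the main theorem of Craw~\cite[Theorem~1.1]{Craw21}. Part \three\ comes out of our proof.

\begin{theorem}
\label{thm:main}
Suppose that the NCCR $A$ satisfies Assumption~\ref{ass:A} and that $v$ is indivisible. The following hold for every GIT chamber $C\subset \Theta\otimes_{\ZZ}\QQ$.
\begin{enumerate}
\item[\one] The classes $[\Psi(S_i)]$ for $i\in Q_0$ form a $\ZZ$-basis of $F_2$, and
\[
F_2/F_0=\Big(\bigoplus_{i\in Q_0}\ZZ[\Psi(S_i)]\Big)\Big/\;\ZZ\sum_{i\in Q_0}v_i[\Psi(S_i)].
\]
\item[\two] Sending $[\Psi(S_i)]$ to the function $\eta\mapsto\eta_i$ gives isomorphisms $F_2/F_0\cong \Theta^*$ and $F_2/F_1\cong\ker(L_C)^*$ that identify $G_C$ with the Gale dual of $L_C$. For each $i\in Q_0$ we have
\begin{equation}
\label{eqn:main}
G_C\big([\Psi(S_i)]\big)=\sum_{k\in\ZZ}(-1)^k\sum_V \ell_V\Big(\mathcal{H}^k\big(\Psi(S_i)\big)\Big)[\OO_V].
\end{equation}
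Here $V$ ranges over the integral surfaces in the support of $\mathcal{H}^k(\Psi(S_i))$, and $\ell_V$ is the length at the generic point of $V$.
\item[\three] The classes $[\OO_V]$ of the proper integral surfaces $V\subset X$ form a $\ZZ$-basis of $F_2/F_1$.
\end{enumerate}
\end{theorem}

\begin{example}
For the quotient singularity $\frac13(1,1,1)$, let $X$ be the total space of $\OO_{\mathbb{P}^2}(-3)$, with $T_i=\OO_X(i)$ for $i=0,1,2$. The zero section $V$ is the only proper surface, and
\[
\Psi(S_0)=\OO_V(-3)[2],\qquad \Psi(S_1)=\Omega^1_V(-1)[1],\qquad \Psi(S_2)=\OO_V(-2).
\]
The coefficients of $[\OO_V]$ in \eqref{eqn:main} are $1,-2,1$. As the theorem predicts, the vector $(1,-2,1)$ generates $\ker(L_C)$; it records the relation $T_0\otimes T_2\cong T_1^{\otimes 2}$.
\end{example}

\subsection{The method and earlier work}
Our proof starts from the fact that the $T_i$ and the $\Psi(S_i)$ are dual bases for the pairing $\chi(X,-\ltensor-)$. Pairing with a point gives $(F_2/F_0)^*=\Theta$, and pairing with a curve gives $(F_2/F_1)^*=\ker(L_C)$. The pairing is symmetric, so a numerical class has a well-defined determinant, and this shows that $F_2/F_1$ is free. It then remains only to dualise.

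The proof in \cite{Craw21} generalises an argument with rational coefficients by Craw--Ishii~\cite[Section~5.1]{CI04}. It introduces a numerical Grothendieck group of perfect complexes with a second filtration $F^2\subseteq F^1$, together with two Grothendieck groups of $A$-modules. It links these groups by two adjoint pairs of isomorphisms and then dualises a diagram of exact sequences. Along the way it invokes the theorem of the base, and the results of Bayer--Craw--Zhang~\cite[Lemma~7.1.1, Theorem~7.2.1]{BCZ17} on finite-dimensional modules and on restricting the equivalence to proper supports. We need none of these constructions or results. Apart from Van den Bergh's theorem, which supplies $X$ and $\Psi$, we use only textbook facts about coherent sheaves.

Several ingredients are not new. The dual bases, and the map that forgets supports, go back to Ito--Nakajima~\cite{IN00}; see also \cite[Section~9]{BKR01}, \cite[Section~8]{IU16} and \cite[Section~7]{BCZ17}. The idea of testing against points and curves is taken from \cite{CI04} and \cite[Proposition~2.3]{Craw21}, and Lemma~\ref{lem:devissage} is the classical d\'evissage that is also used in \cite[Proposition~2.1]{Craw21}. We prove what we need of each. Our contribution is the direct route through these facts, and the determinant argument for part \three. That argument establishes that $F_2/F_1$ is torsion-free, which is used implicitly in \cite[Lemma~4.2]{Craw21} (see Remark~\ref{rem:torsion}).

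Statement \three\ is imposed as a hypothesis in \cite[Corollary~4.7]{Craw21}. For the $\Gamma$-Hilbert scheme of a finite subgroup $\Gamma\subset\SL(3,\mathbb{C})$, its rational version appears in the work of Craw--Lin--Yamagishi~\cite{CLY26}, who combine Craw's theorem with their proof of the Cautis--Logvinenko conjecture.

\section{Numerical classes with proper support}
In this section, $X$ is a smooth, irreducible, quasi-projective variety over an algebraically closed field $\kk$.

\subsection{A symmetric form of the Euler pairing}
Let $K(X)$ be the Grothendieck group of the bounded derived category $D^b(X)$ of coherent sheaves, and write $\cl(P)\in K(X)$ for the class of an object $P$. This is also the Grothendieck group of vector bundles \cite[Exercise~III.6.9]{Hartshorne}. It therefore has an involution given by taking duals, and homomorphisms $\rank\colon K(X)\to\ZZ$ and $\det\colon K(X)\to \Pic(X)$.

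Let $K_c(X)$ be the Grothendieck group of the subcategory $D^b_c(X)$ of objects with proper support. The group $\Knumc(X)$ is the quotient of $K_c(X)$ by the radical of the Euler form $\chi(P,E)=\sum_k(-1)^k\dim_\kk\Hom(P,E[k])$ on $K(X)\times K_c(X)$. We write $[E]\in\Knumc(X)$ for the numerical class of $E\in D^b_c(X)$. In place of $\chi$ we use the pairing
\[
\langle P,E\rangle:=\chi(P^\vee,E)=\sum_{k\in \ZZ}(-1)^k\dim_\kk H^k\big(X,P\ltensor E\big).
\]
It has the same radical in $K_c(X)$, so $[E]\mapsto\langle-,E\rangle$ is an inclusion
\begin{equation}
\label{eqn:inclusion}
\Knumc(X)\subseteq K(X)^*.
\end{equation}
Its advantage is that $\langle E,E'\rangle=\langle E',E\rangle$ whenever $E$ and $E'$ both have proper support.

\subsection{The dimension filtration}
Let $F_m\subseteq\Knumc(X)$ be spanned by the classes of sheaves with proper support of dimension at most $m$, and put $F_{-1}=0$.

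\begin{lemma}
\label{lem:devissage}
If a coherent sheaf $E$ has proper support of dimension at most $m$, then
\[
[E]\equiv\sum_V\ell_V(E)[\OO_V]\mod F_{m-1},
\]
where $V$ ranges over the $m$-dimensional integral closed subschemes in the support of $E$.
\end{lemma}
\begin{proof}
Both sides are additive in short exact sequences of such sheaves. Every coherent sheaf has a finite filtration whose factors are nonzero ideal sheaves $J\subseteq\OO_W$ on integral closed subschemes $W$ \cite[Tag~01YF]{Stacks}, so we may assume that $E=J$. If $\dim W<m$, both sides are zero modulo $F_{m-1}$. If $\dim W=m$, then $\ell_W(J)=1$ and $[\OO_W/J]\in F_{m-1}$.
\end{proof}

\section{Quiver moduli and dual bases}

\subsection{The tilting equivalence}
Let $R$ be a normal Gorenstein domain of dimension three, finitely generated over $\kk$. An \emph{NCCR} of $R$ is an algebra $A=\End_R(M)$, with $M$ a reflexive $R$-module, that has finite global dimension and is Cohen--Macaulay over $R$. Fix a decomposition $M=\bigoplus_{i\in Q_0}M_i$ into indecomposables and a presentation $A\cong\kk Q/I$ in which the vertex idempotent $e_i$ is the projection onto $M_i$. Put $v_i=\rank_R(M_i)$ and $P_i=Ae_i$. All modules are finitely generated. The hypothesis of \cite[Assumption~3.2]{Craw21}, which comes from \cite{CIK18}, is used here only in the following form.

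\begin{assumption}
\label{ass:A}
Each indecomposable projective $A$-module is isomorphic to some $P_i$, and $I$ is contained in the ideal generated by the arrows of $Q$.
\end{assumption}

The second condition provides the \emph{vertex simple} $S_i$, that is, the one-dimensional module on which $e_i$ acts as $1$ and every arrow acts as $0$.

Assume that $v$ is indivisible, and choose $\theta$ in a GIT chamber $C\subset\Theta\otimes_\ZZ\QQ$. Let $X=\mathcal{M}_\theta(A,v)$ be King's fine moduli space~\cite{King94} of $\theta$-stable $A$-modules with dimension vector $v$, and fix a tautological bundle $T=\bigoplus_i T_i$, where $\rank T_i=v_i$. The next statement is \cite[Theorem~6.3.1, Remark~6.6.1]{VdB04}; for the connectedness of $X$, see also \cite[Proposition~A.3]{CIK18}.

\begin{theorem}[Van den Bergh]
\label{thm:VdB}
The scheme $X$ is smooth and irreducible, there is a projective crepant resolution $f\colon X\to\Spec R$, and $\Psi=T^\vee\ltensor_A-$ is an equivalence $D^b(A)\to D^b(X)$.
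\end{theorem}

By construction $\Psi(P_i)=T_i^\vee$, and $\Psi$ is $R$-linear because $T$ is a sheaf of $A\otimes_R\OO_X$-modules \cite[Section~6.2]{VdB04}. Note that \cite{VdB04} works in characteristic zero; nothing below depends on the characteristic.

Since $\Spec R$ is affine, $f$ maps each proper subvariety of $X$ to a point. In particular $X$ is not itself proper, so $\Knumc(X)=F_2$.

\subsection{The dual bases}

\begin{lemma}
\label{lem:bases}
Each $\Psi(S_i)$ has proper support. The classes $\cl(T_i)$ form a $\ZZ$-basis of $K(X)$, we have $F_2=K(X)^*$, and the classes $[\Psi(S_i)]$ form the dual basis.
\end{lemma}
\begin{proof}
A maximal ideal $\mathfrak{m}\subset R$ annihilates $S_i$. By $R$-linearity it annihilates the cohomology sheaves of $\Psi(S_i)$, so they are supported on the proper fibre $f^{-1}(\mathfrak{m})$.

By finite global dimension and Assumption~\ref{ass:A}, every $A$-module has a finite resolution by direct sums of the $P_i$. Hence the bundles $\Psi(P_i)=T_i^\vee$ generate $K(X)$, and so do their duals $T_i$. Since $\Psi$ is an equivalence and $P_i$ is projective,
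\[
\langle T_i,\Psi(S_j)\rangle=\chi\big(\Psi(P_i),\Psi(S_j)\big)=\dim_\kk\Hom_A(P_i,S_j)=\delta_{ij}.
\]
Thus the generators $\cl(T_i)$ are linearly independent, and the $[\Psi(S_j)]$ form the dual basis of $K(X)^*$. In particular, \eqref{eqn:inclusion} is an equality.
\end{proof}

For $\eta\in\ZZ^{Q_0}$, put $T_\eta=\sum_i\eta_i\cl(T_i)$. The classes of rank zero in $K(X)$ are exactly the $T_\eta$ with $\eta\in\Theta$, and for these $L_C(\eta)$ is the class of $\det T_\eta$. Any line bundle $H$ is the determinant of the rank-zero class $\cl(H)-\cl(\OO_X)$, so $L_C$ is surjective. The group $N^1(X)$ is torsion-free by definition, so $L_C$ is a surjection of lattices, as is required in Gale duality.

\section{The Gale dual map}

\subsection{Surfaces via the determinant}

\begin{proposition}
\label{prop:surfaces}
The group $F_2/F_1$ is freely generated by the classes $[\OO_V]$ of the proper integral surfaces $V\subset X$.
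\end{proposition}
\begin{proof}
These classes generate by Lemma~\ref{lem:devissage}. For $E\in D^b_c(X)$, Lemma~\ref{lem:bases} and the symmetry of the pairing give
\[
\cl(E)=\sum_{i\in Q_0}\langle E,\Psi(S_i)\rangle\cl(T_i)=\sum_{i\in Q_0}\langle\Psi(S_i),E\rangle\cl(T_i).
\]
The last expression depends only on the numerical class of $E$, and it does so linearly. Hence $[E]\mapsto\det\cl(E)$ defines a homomorphism $F_2\to\Pic(X)$. It sends $[\OO_V]$ to $\OO_X(V)$, by the ideal sheaf sequence of $V$. It is trivial on $F_1$, because the determinant of a sheaf is trivial away from the support, and removing a closed subset of codimension at least two does not change $\Pic(X)$.

Now suppose that $\sum_V a_V[\OO_V]\in F_1$. Taking determinants shows that $\sum_V a_VV$ is the divisor of a rational function $g$. The surfaces that occur map to a finite set $\Sigma\subset\Spec R$ of closed points, so $g$ and $g^{-1}$ lie in
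\[
\Gamma\big(X\setminus f^{-1}(\Sigma),\OO_X\big)=\Gamma\big(\Spec R\setminus\Sigma,\OO_{\Spec R}\big)=R.
\]
The first equality holds because $f$ is proper and birational with normal target, and the second because $R$ is normal and $\Sigma$ has codimension three. Thus $g$ is a unit on all of $X$, and every $a_V$ is zero.
\end{proof}

\subsection{Points, curves and the proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part \three\ is Proposition~\ref{prop:surfaces}.

For a closed point $p\in X$ we have $\langle T_i,\OO_p\rangle=v_i$, so Lemma~\ref{lem:bases} gives $[\OO_p]=\sum_iv_i[\Psi(S_i)]$. The classes of points generate $F_0$, and \one\ follows.

For \two, Lemma~\ref{lem:bases} shows that each linear form on $F_2$ equals $\langle T_\eta,-\rangle$ for a unique $\eta\in\ZZ^{Q_0}$, where $\eta_i$ is its value on $[\Psi(S_i)]$. By \one, this form vanishes on $F_0$ if and only if $\eta\in\Theta$. Thus $(F_2/F_0)^*=\Theta$.

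Let $\eta\in\Theta$, and let $\nu\colon\widetilde{Z}\to Z$ be the normalisation of a proper integral curve $Z\subset X$. Since $[\OO_Z]\equiv[\nu_*\OO_{\widetilde Z}]$ modulo $F_0$, the projection formula and Riemann--Roch on $\widetilde{Z}$ give
\[
\langle T_\eta,\OO_Z\rangle=\sum_{i}\eta_i\,\chi(\widetilde Z,\nu^*T_i)=\sum_i\eta_i\Big(\deg\nu^*\det(T_i)+v_i\,\chi(\OO_{\widetilde Z})\Big)=L_C(\eta)\cdot Z.
\]
The classes $[\OO_Z]$ generate $F_1/F_0$ by Lemma~\ref{lem:devissage}, so $\langle T_\eta,-\rangle$ vanishes on $F_1$ if and only if $L_C(\eta)=0$ in $N^1(X)$. In other words, the dual
\[
G_C^*\colon (F_2/F_1)^*\longrightarrow(F_2/F_0)^*
\]
of the quotient map is the inclusion $\ker(L_C)\hookrightarrow\Theta$.

The finitely generated group $F_2/F_0$ is free because $v$ is indivisible, and its quotient $F_2/F_1$ is free by \three. Therefore $G_C=G_C^{**}$ is the restriction map $\Theta^*\to\ker(L_C)^*$, which is the Gale dual of $L_C$. Finally, $[\Psi(S_i)]=\sum_k(-1)^k[\mathcal{H}^k(\Psi(S_i))]$, so \eqref{eqn:main} follows from Lemma~\ref{lem:devissage} with $m=2$.
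\end{proof}

\begin{remark}
\label{rem:torsion}
Without Proposition~\ref{prop:surfaces}, dualising identifies $\ker(L_C)^*$ only with $F_2/F_1$ modulo torsion, both here and in \cite[Lemma~4.2]{Craw21}. The absence of torsion is equivalent to the statement that every linear form $N^1(X)\to\ZZ$ is given by a proper $1$-cycle with integer coefficients. This cannot be deduced from the general duality between curves and divisors, since it fails for some smooth projective threefolds: on a very general complex hypersurface of degree $125$ in $\mathbb{P}^4$, every curve has degree divisible by $5$ \cite{Kollar92}.
\end{remark}

\subsection{Relations and sign-coherence}
Reid's recipe~\cite{Reid97} attaches one relation between tautological line bundles to each proper surface. Theorem~\ref{thm:main} yields a basis of numerical relations of this kind in every chamber. It also removes the basis hypothesis from \cite[Corollary~4.7]{Craw21}.

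\begin{corollary}
In the setting of Theorem~\ref{thm:main}, put $m_{V,i}=\sum_k(-1)^k\ell_V\big(\mathcal{H}^k(\Psi(S_i))\big)$ for each proper integral surface $V\subset X$ and each $i\in Q_0$.
\begin{enumerate}
\item[\one] The vectors $(m_{V,i})_{i\in Q_0}$, one for each $V$, form a $\ZZ$-basis of $\ker(L_C)$.
\item[\two] Suppose that $v_0=1$ for some $0\in Q_0$, and that $\Psi(S_i)$ is a shift of a sheaf for each $i\neq0$. Then $G_C$ is represented by the matrix $(m_{V,i})_{V,\,i\neq 0}$. This matrix is sign-coherent, that is, no column has entries of both signs.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eqn:main}, the vectors in \one\ form the basis of $(F_2/F_1)^*=\ker(L_C)$ dual to the classes $[\OO_V]$. For \two, the classes $[\Psi(S_i)]$ with $i\neq0$ form a basis of $F_2/F_0$, and a single value of $k$ contributes to each column.
\end{proof}

\end{document}
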